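\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true, linkcolor=black, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\LIM}{LIM}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\eS}{\mathbf S}
\newcommand{\eM}{\mathbf M}

\begin{document}

\title[Counting functions and a maximum principle]{The asymptotics of counting functions for Ahlfors regular sets via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

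\begin{abstract}
Pokorn\'y and Rauch proved that $\eps^sN(\eps,K)$ has a positive and finite limit as $\eps\to0+$ if $K$ is an Ahlfors regular set generated by a suitable non-lattice tree and $N$ is a counting function, such as the packing number. We give a short, self-contained proof of their theorem. It rests on a maximum principle which follows from the subadditivity of $N$, and it uses no renewal theorem, transfer operator or Gibbs measure.
\end{abstract}

\keywords{Ahlfors regular, packing number, maximum principle, Minkowski measurability}
\subjclass[2020]{28A80, 30L99}
\maketitle

\section{Introduction}

For a non-lattice self-similar set of dimension $s$ with the strong open set condition, the $\eps$-packing number is asymptotic to a constant multiple of $\eps^{-s}$. Lalley \cite{Lalley1988} deduced this from the classical renewal theorem. To treat limit sets of Schottky groups he developed in \cite{Lalley1989} a renewal theory on shift spaces, based on the spectral theory of complex transfer operators.

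Renewal theorems have remained the standard tool for such questions. They give the Minkowski measurability of non-lattice self-similar sets \cite{Gatzouras}, of their conformal images \cite{FK}, and of limit sets of conformal systems \cite{Kombrink,KK}. They also underlie recent work on Riesz energy and best packing on fractals \cite{AR}.

Pokorn\'y and Rauch \cite{PR} carried the method over to metric spaces. A compact set is Ahlfors $s$-regular if it supports a measure for which small balls of radius $r$ centred in the set have mass comparable to $r^s$. They described these sets by what they call $s$-trees. Their main result \cite[Theorem~4.3]{PR} gives conditions on the tree under which $\lim_{\eps\to0+}\eps^sN(\eps,K)$ exists, for every $N$ in an axiomatic class of counting functions. Their proof, the only one we know of, passes to a power of the shift and identifies $s$ with the zero of a pressure function by means of a Gibbs measure. It then encloses $N(\eps,K)$ between two renewal sums, up to two error terms, evaluates and compares the sums by \cite[Corollaries~3.2 and~3.3]{Lalley1989}, and estimates the errors.

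Here we prove the same theorem without these steps, and without assuming that the space is doubling. The set $K$ splits into pieces $K_I$ of size $r_I$, which carry additive weights $w_I$ comparable to $r_I^s$. We consider the densities $\eps^sN(\eps,K_I)/w_I$ of \emph{all pieces at once} and let $\Theta$ be their upper limit as the resolution $r_I/\eps$ tends to infinity. By subadditivity, the density of a piece is at most an average of the densities of its subpieces. It follows that at every large resolution, prescribed up to a bounded factor, some piece has density close to $\Theta$, and so do all its subpieces of bounded relative depth. By the non-lattice condition, one of these subpieces is an almost similar copy of any given small piece $K_J$, at almost exactly a prescribed resolution. So $K_J$ has density nearly $\Theta$ for \emph{all} small $\eps$. Finally, disjoint small pieces exhaust $K$.

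Several ingredients are borrowed. Propagating an upper limit through an averaging relation is the device of Erd\H{o}s, Feller and Pollard \cite{EFP}; see also \cite[Chapter~XI]{Feller}. Lemma~\ref{L:cycles} is the classical argument of Liv\v{s}ic \cite{Livsic}. Lemma~\ref{L:copies} is a symbolic form of the familiar fact that a non-arithmetic length spectrum gives topological mixing (compare \cite{Dalbo}). Lemma~\ref{L:exhaustion} is a qualitative version of the treatment of overlaps in \cite[Lemmas~3.8 and~4.8]{PR}, and additive weights appear, with a different construction, in \cite[Remark~3.5]{PR}. Our contribution is to take the upper limit over all pieces. The maximum principle then involves no distortion errors, and it suffices to find one copy of a given size, where renewal theory counts all of them. None of the results just quoted is used without proof.

Section~\ref{S:prelim} recalls counting functions and shifts of finite type. Section~\ref{S:trees} deals with $s$-trees and their weights. Section~\ref{S:meas} contains the main result (Theorem~\ref{T:main}) and its proof, followed by the small modification which gives Minkowski measurability.

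\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Throughout, $(X,d)$ is a complete metric space. For a compact $F\subseteq X$ and $\eps\ge0$, the \textbf{parallel set} is $F_\eps\coloneqq\{x\in X:\dist(x,F)\le\eps\}$. For $\eps>0$ we write $\eS(\eps,F)$ for the largest number of points of $F$ with mutual distances greater than $\eps$.

We fix a \textbf{Banach limit} $\LIM$, that is, a positive linear functional on bounded real sequences which extends the usual limit and is unchanged by shifting the sequence.

\subsection{General counting functions}
Following \cite{PR}, a \textbf{counting function} assigns a number $N(\eps,F)\in[0,\infty)$ to each $\eps>0$ and each compact $F\subseteq X$ so that, for some constants $A$, $B>0$ and $G\ge0$:
\begin{enumerate}[label={\rm (C\arabic*)}]
\item\label{C1} $N(\eps,F)$ is non-increasing in $\eps$;
\item\label{C2} $N(\eps,F)\le N(\eps,F')$ if $F\subseteq F'$;
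\item\label{C3} $N(\eps,F\cup F')\le N(\eps,F)+N(\eps,F')$;
\item\label{C4} equality holds in \ref{C3} if $\dist(F,F')>A\eps$;
\item\label{C5} $N(\lambda\eps,\phi(F))\le N(\eps,F)$ if $\lambda>0$, $\eps\le\tau$, and $\phi:X\to X$ is $\lambda$-Lipschitz on $F_{G\tau}$;
\item\label{C6} $B^{-1}\eS(B\eps,F)\le N(\eps,F)\le B\,\eS(\eps/B,F)$.
\end{enumerate}
The standard examples are $\eS$, the packing number and the covering number.

\subsection{Shifts of finite type}
Take a finite alphabet with at least two letters and an irreducible aperiodic $0$--$1$ matrix indexed by it. The associated \textbf{shift of finite type} is the compact space $\T$ of sequences $\omega=\omega_1\omega_2\dots$ in which every transition $\omega_n\omega_{n+1}$ is allowed by the matrix. The finite prefixes $\omega|_n$ of these sequences, including the empty one $\varnothing$, are called \textbf{words} and form the set $\T^*$. The map $\sigma$ deletes the first letter of a word or sequence. A word $I$ has length $|I|$, and its \textbf{cylinder} $[I]$ is the set of $\omega\in\T$ beginning with $I$. Two words are \textbf{incomparable} if neither is a prefix of the other. Sums and quantifiers range only over those concatenations which lie in $\T^*$.

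By irreducibility, any words $I,J$ can be joined into a word $I*J\coloneqq IZJ$. We let $Z$ depend only on the last letter of $I$ and the first letter of $J$, with $Z=\varnothing$ if $I$ or $J$ is empty. In particular $|Z|$ is bounded. Joining all words one after another gives a point of $\T$ with dense orbit.

A real function $g$ on $\T$, or on $\T\cup\T^*$, is \textbf{H\"older continuous} if there are $H$ and $0<\vartheta<1$ such that $|g(x)-g(y)|\le H\vartheta^n$ whenever $x$ and $y$ have a common prefix of length $n$. The sums $S_ng\coloneqq\sum_{i=0}^{n-1}g\circ\sigma^i$ then satisfy
\begin{equation}\label{eq:holder}
|S_ng(x)-S_ng(y)|\le\frac{H\vartheta^p}{1-\vartheta}\quad\text{if $x,y$ have a common prefix of length $n+p$.}
\end{equation}
A function $f:\T\to\R$ is \textbf{lattice} if $f-h\circ\sigma+h$ takes values in $a\Z$ for some $a>0$ and some continuous $h:\T\to\R$. A \textbf{cycle} is a non-empty word $P$ with $P^\infty=PP\dots\in\T$. Given $f$, we put $\ell(P)\coloneqq S_{|P|}f(P^\infty)$.

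\begin{lem}\label{L:cycles}
Let $f:\T\to(0,\infty)$ be H\"older continuous and non-lattice, and let $\eta>0$, $m\in\N$. There are cycles $P,Q$ of length at least $m$ such that every sufficiently large real number is within $\eta$ of $j\ell(P)+k\ell(Q)$ for some integers $j,k\ge0$.
\end{lem}

\begin{proof}
Fix a cycle $P$ with $|P|\ge m$ and an integer $n>\ell(P)/\eta$. Suppose that for some cycle $Q$ with $|Q|\ge m$ the order of $\ell(Q)$ in the circle $\R/\ell(P)\Z$ is infinite or greater than $n$. Then finitely many non-negative multiples of $\ell(Q)$ are $\eta$-dense in this circle, and the claim follows.

Otherwise, since $\ell(Q^m)=m\ell(Q)$, every cycle $Q$ has $\ell(Q)\in a\Z$, where $a\coloneqq\ell(P)/(m\cdot n!)$. Take $\omega\in\T$ with dense orbit and put $h(\sigma^i\omega)\coloneqq S_if(\omega)\bmod a$. Suppose that $i<j$ and that $\sigma^i\omega$ and $\sigma^j\omega$ share their first $p\ge1$ letters. Then $Q\coloneqq\omega_{i+1}\dots\omega_j$ is a cycle, and $\sigma^i\omega$ shares its first $|Q|+p$ letters with $Q^\infty$. By \eqref{eq:holder}, $S_jf(\omega)-S_if(\omega)$ is within $H\vartheta^p/(1-\vartheta)$ of $\ell(Q)\in a\Z$. So $h$ is well defined and uniformly continuous on the orbit. It extends to a continuous $h:\T\to\R/a\Z$ with $f=h\circ\sigma-h\bmod a$. On each cylinder of a fixed large length, $h$ takes values in a proper arc, so $h$ lifts to a continuous real function. Thus $f$ is lattice, a contradiction.
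\end{proof}

\section{\texorpdfstring{$s$}{s}-trees and their weights}\label{S:trees}

We need $s$-trees only over a shift of finite type $\T$.

\begin{definition}
Let $s\ge0$. An \textbf{$s$-tree} consists of points $x_I\in X$ and numbers $r_I>0$, $I\in\T^*$, such that for some positive constants $C,D,E,\rho$:
\begin{enumerate}[label={\rm (T\arabic*)}]
\item\label{T1} $d(x_I,x_J)\ge C(r_I+r_J)$ if $I$ and $J$ are incomparable;
\item\label{T2} $\diam\{x_{IM}:IM\in\T^*\}\le Dr_I$;
\item\label{T3} $E^{-1}r_I^s\le\sum_{|M|=n}r_{IM}^s\le Er_I^s$ for all $n\ge0$;
\item\label{T4} $r_I\to0$ as $|I|\to\infty$;
\item\label{T5} $r_{Ii}\ge\rho r_I$ for every letter $i$.
\end{enumerate}
\end{definition}

Our \ref{T3} is implied by each of the conditions (T3) and (T$'$3) of \cite{PR}, so both are covered. Note that $\rho<1$ by \ref{T4} and \ref{T5}. By \ref{T2}, \ref{T4} and completeness, $x_\omega\coloneqq\lim_nx_{\omega|_n}$ exists and depends continuously on $\omega\in\T$. Hence the \textbf{pieces} $K_I\coloneqq\{x_\omega:\omega\in[I]\}$ are non-empty and compact, and $\diam K_I\le Dr_I$. The set \textbf{generated} by the tree is $K\coloneqq K_\varnothing$.

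A \textbf{cut} of $I$ is a finite set $\I$ of words beginning with $I$ such that each $\omega\in[I]$ has exactly one prefix in $\I$. Its members are pairwise incomparable, and $K_I=\bigcup_{L\in\I}K_L$. If $0<t<r_I$, the minimal extensions $L$ of $I$ with $r_L\le t$ form a cut $\I(I,t)$ by \ref{T4}, and \ref{T5} gives
\begin{equation}\label{eq:cut}
\rho t<r_L\le t\qquad\text{for }L\in\I(I,t).
\end{equation}

Define the \textbf{weight} of a word $I$ by
\begin{equation}\label{eq:defw}
w_I\coloneqq\LIM_{n\to\infty}\sum_{|M|=n}r_{IM}^s.
\end{equation}
If $E=1$ this is just $r_I^s$. Shift invariance of $\LIM$ gives $w_I=\sum_iw_{Ii}$, and therefore $w_I=\sum_{L\in\I}w_L$ for every cut $\I$ of $I$. By \ref{T3},
\begin{equation}\label{eq:w}
E^{-1}r_I^s\le w_I\le Er_I^s.
\end{equation}

Pieces of incomparable words may overlap. The next lemma is all we need to know about this.

\begin{lem}\label{L:exhaustion}
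Suppose that $x_I\in K$ for all $I$, and let $m\in\N$. Consider the finite sets $\F$ of words of length at least $m$ whose pieces are pairwise disjoint. The supremum of $w(\F)\coloneqq\sum_{J\in\F}w_J$ over these sets equals $w_\varnothing$.
\end{lem}

\begin{proof}
By \ref{T1}, $\dist(x_I,K_J)\ge Cr_I$ whenever $J$ is incomparable with $I$. As $x_I\in K$, this forces $x_I\in K_I$. Fix $0<c<\min(1,C/D)$ and choose $\hat I\in\I(I,cr_I)$ with $x_I\in K_{\hat I}$. Since $\diam K_{\hat I}<Cr_I$, the piece $K_{\hat I}$ misses every $K_J$ with $J$ incomparable with $I$. By \eqref{eq:cut} and \eqref{eq:w}, $w_{\hat I}\ge pw_I$, where $p\coloneqq E^{-2}(\rho c)^s$.

Let $\gamma$ be the supremum and let $\F$ be one of the sets considered. Its members are pairwise incomparable, so we can complete it to a cut of $\varnothing$ by adding a set $\mathcal G$ of words of length at least $m$. Then $w(\F)+w(\mathcal G)=w_\varnothing$, which shows $\gamma\le w_\varnothing$. The pieces of $\F\cup\{\hat I:I\in\mathcal G\}$ are again pairwise disjoint, so $\gamma\ge w(\F)+p(w_\varnothing-w(\F))$. Letting $w(\F)\to\gamma$ gives $\gamma\ge w_\varnothing$.
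\end{proof}

\section{Measurability}\label{S:meas}

\subsection{Setup and main result}
Let $N$ be a counting function and let $K$ be generated by an $s$-tree. We list the hypotheses of \cite[Section~4.1]{PR} with their original labels; the first is already in force.
\begin{enumerate}[label={\rm (M\arabic*)}]
\item\label{M1} $\T$ is a shift of finite type.
\item\label{M2} $x_I\in K$ for all $I$.
\item\label{M3} There is $0<R<1$ with $r_{Ii}\le Rr_I$ for all $I$ and all letters $i$.
\item\label{M4} There are bi-Lipschitz maps $\varphi_i:X\to X$ and $W,\delta_0>0$ such that the compositions $\varphi_I\coloneqq\varphi_{I_1}\circ\dots\circ\varphi_{I_{|I|}}$ satisfy $\varphi_I(K_J)=K_{IJ}$, and $(K_I)_{r_IWG\delta}\subseteq\varphi_I(K_{G\delta})$ for $0<\delta\le\delta_0$.
\end{enumerate}
Fix $0<\xi<\delta_0$. When $I$ is a single letter, let $\kappa^\pm_{I,J}$ be the best constants in
\begin{equation}\label{eq:lip}
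\kappa^-_{I,J}\frac{r_{IJ}}{r_J}\,d(x,y)\le d(\varphi_I(x),\varphi_I(y))\le\kappa^+_{I,J}\frac{r_{IJ}}{r_J}\,d(x,y),\qquad x,y\in\varphi_J(K_{G\xi}).
\end{equation}
For other $I$ put $\kappa^\pm_{I,J}\coloneqq\prod_{n=1}^{|I|}\kappa^\pm_{I_n,\sigma^n(I)J}$. By composition, \eqref{eq:lip} then holds for all $I$. Define $f_1,f_2$ on $\T^*$ by $f_1(\varnothing)=f_2(\varnothing)=0$ and
\[
f_1(iJ)\coloneqq\log\frac{r_J}{r_{iJ}\kappa^+_{i,J}},\qquad f_2(iJ)\coloneqq\log\frac{r_J}{r_{iJ}\kappa^-_{i,J}}.
\]
The remaining hypotheses are these.
\begin{enumerate}[label={\rm (M\arabic*)},start=5]
\item\label{M5} $\kappa^\pm_{I,J}\to1$ as $|J|\to\infty$, uniformly in $I$.
\item\label{M6} The limits $\rho_{i\omega}\coloneqq\lim_nr_{i(\omega|_n)}/r_{\omega|_n}$ exist and lie in $(0,1)$. Both $f_1$ and $f_2$ become H\"older continuous on $\T\cup\T^*$ when extended to $\T$ by $f(\omega)\coloneqq\log(1/\rho_\omega)$.
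\item\label{M7} $f$ is non-lattice.
\end{enumerate}
In particular $f$ is positive and H\"older continuous.

\begin{thm}[Pokorn\'y and Rauch]\label{T:main}
Let $N$ satisfy \ref{C1}--\ref{C6}, and let $K$ be generated by an $s$-tree satisfying \ref{M1}--\ref{M7}. Then the limit
\[
\theta=\lim_{\eps\to0+}\eps^sN(\eps,K)
\]
exists, and $0<\theta<\infty$.
\end{thm}

\subsection{Proof of the main result}
For a word $I$ and $\eps,a>0$ put
\[
u(I,\eps)\coloneqq\frac{\eps^sN(\eps,K_I)}{w_I},\qquad
\Theta(a)\coloneqq\sup\Bigl\{u(L,\eps):L\in\T^*,\ \eps>0,\ \frac{r_L}{\eps}>a\Bigr\}.
\]
The function $\Theta(a)$ is non-increasing. Let $\Theta$ be its limit as $a\to\infty$. We shall show that $\theta=\Theta w_\varnothing$, using three lemmas. The first is the maximum principle; it does not involve the maps $\varphi_i$.

\begin{lem}\label{L:max}
We have $0<\Theta<\infty$. Given positive numbers $a_n\to\infty$, there are words $L_n$ and numbers $\eps_n'>0$ with $\rho a_n<r_{L_n}/\eps_n'\le a_n$ such that
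\[
u(L_nM_n,\eps_n')\to\Theta
\]
for every sequence of words $M_n$ of bounded length with $L_nM_n\in\T^*$.
\end{lem}

The second compares a small piece $K_J$ with its copies $K_{IJ}$.

\begin{lem}\label{L:distortion}
For each $\delta>0$ there is $m(\delta)\ge1$ such that the following holds whenever $IJ\in\T^*$ and $|J|\ge m(\delta)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $|\log\kappa^\pm_{I,J}|\le\delta$. The numbers $\log(r_{JM}/r_{IJM})$, where $JM\in\T^*$, and $S_{|I|}f(\omega)$, where $\omega\in[IJ]$, all lie in one interval of length $\delta$.
\item If $0<\eps\le W\xi r_J$ and
\begin{equation}\label{eq:match}
e^{\delta}\,\frac{r_{IJ}}{r_J}\le\frac{\eps'}{\eps}\le e^{3\delta}\,\frac{r_{IJ}}{r_J},
\end{equation}
then $u(IJ,\eps')\le e^{4s\delta}u(J,\eps)$.
\end{enumerate}
\end{lem}

The third finds, inside any piece, a copy of $K_J$ of prescribed relative size. This is the only use of the non-lattice condition.

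\begin{lem}\label{L:copies}
For each $\delta>0$ and each word $J$ there is $b\in\R$ with the following property. For every word $L$ and every $t\ge b$ there is a word $LMJ$ with
\[
\Bigl|\log\frac{r_L}{r_{LMJ}}-t\Bigr|\le\delta.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The definition of $\Theta$ gives $\limsup_{\eps\to0+}\eps^sN(\eps,K)\le\Theta w_\varnothing$. For the lower bound, fix $\delta>0$. We claim that
\begin{equation}\label{eq:claim}
\liminf_{\eps\to0+}u(J,\eps)\ge e^{-4s\delta}\Theta\qquad\text{whenever }|J|\ge m(\delta).
\end{equation}
Fix such a $J$ and any sequence $\eps_n\to0+$. Take $b$ from Lemma~\ref{L:copies}, and let $L_n,\eps_n'$ be given by Lemma~\ref{L:max} for $a_n\coloneqq e^br_J/(\rho\eps_n)$. Then
\[
t_n\coloneqq\log\frac{r_{L_n}}{\eps_n'}-\log\frac{r_J}{\eps_n}\in\bigl(b,\ b+\log(1/\rho)\bigr].
\]
Lemma~\ref{L:copies} with $t=t_n+2\delta$ provides words $M_n$ such that
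\begin{equation}\label{eq:choice}
t_n+\delta\le\log\frac{r_{L_n}}{r_{L_nM_nJ}}\le t_n+3\delta.
\end{equation}
As $t_n$ is bounded, \ref{M3} shows that the words $M_nJ$ have bounded length. Hence $u(L_nM_nJ,\eps_n')\to\Theta$. On the other hand, \eqref{eq:choice} is exactly \eqref{eq:match} for $I=L_nM_n$, $\eps=\eps_n$ and $\eps'=\eps_n'$. So $u(L_nM_nJ,\eps_n')\le e^{4s\delta}u(J,\eps_n)$ for large $n$, which proves \eqref{eq:claim}.

Now let $\F$ be as in Lemma~\ref{L:exhaustion}, with $m=m(\delta)$. For small $\eps$ the mutual distances of the disjoint compact sets $K_J$, $J\in\F$, exceed $A\eps$. Thus \ref{C2}, \ref{C4} and \eqref{eq:claim} give
\[
\liminf_{\eps\to0+}\eps^sN(\eps,K)\ge\liminf_{\eps\to0+}\sum_{J\in\F}w_J\,u(J,\eps)\ge e^{-4s\delta}\,\Theta\,w(\F).
\]
Let $w(\F)\to w_\varnothing$ and then $\delta\to0$. The limit exists and equals $\Theta w_\varnothing\in(0,\infty)$.
\end{proof}

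It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{L:max}]
For every cut $\I$ of $I$, \ref{C3} gives
\begin{equation}\label{eq:mean}
u(I,\eps)\le\sum_{L\in\I}\frac{w_L}{w_I}\,u(L,\eps),\qquad\text{where}\quad\sum_{L\in\I}\frac{w_L}{w_I}=1.
\end{equation}
If $r_I/\eps>a$ we may take $\I=\I(I,a\eps)$. By \eqref{eq:cut} we obtain, for every $a>0$,
\begin{equation}\label{eq:window}
\Theta\le\Theta(a)\le\sup\Bigl\{u(L,\eps):\rho a<\frac{r_L}{\eps}\le a\Bigr\}.
\end{equation}

Take first $a=1/(BD)$. The pairs on the right of \eqref{eq:window} have $\diam K_L\le\eps/B$, so $N(\eps,K_L)\le B$ by \ref{C6}. With \eqref{eq:w} this gives $\Theta\le BE(\rho a)^{-s}<\infty$.

Next take $a=B/(C\rho)$, $\eps<r_\varnothing/a$ and $\I=\I(\varnothing,a\eps)$. The points $x_L$, $L\in\I$, lie in $K$ by \ref{M2}, and their mutual distances exceed $B\eps$ by \ref{T1}. So $N(\eps,K)\ge\#\I/B$ by \ref{C6}, while $w_\varnothing=\sum_{L\in\I}w_L\le E(a\eps)^s\,\#\I$. Hence $u(\varnothing,\eps)\ge1/(BEa^s)$, and $\Theta>0$.

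Finally, use \eqref{eq:window} to choose $L_n,\eps_n'$ with $\rho a_n<r_{L_n}/\eps_n'\le a_n$ and $u(L_n,\eps_n')\ge\Theta-1/n$. Suppose that $|M_n|\le k$ for all $n$, and put $\Theta_n\coloneqq\Theta(\rho^{k+1}a_n)$, so that $\Theta_n\to\Theta$. The words $L_nM$ with $|M|=|M_n|$ form a cut of $L_n$. By \ref{T5} and \eqref{eq:w}, each of them satisfies $u(L_nM,\eps_n')\le\Theta_n$ and $w_{L_nM}/w_{L_n}\ge E^{-2}\rho^{sk}$. Therefore, by \eqref{eq:mean},
\begin{align*}
0\le E^{-2}\rho^{sk}\bigl(\Theta_n-u(L_nM_n,\eps_n')\bigr)
&\le\sum_{|M|=|M_n|}\frac{w_{L_nM}}{w_{L_n}}\bigl(\Theta_n-u(L_nM,\eps_n')\bigr)\\
&\le\Theta_n-u(L_n,\eps_n')\le\Theta_n-\Theta+\frac1n\to0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:distortion}]
(a) Extend $f_1$ to $\T$ by $f$, as in \ref{M6}. Choose $m=m(\delta)\ge1$ so large that the bound in \eqref{eq:holder} for $g=f_1$ and $p=m$ is at most $\delta/3$ and, using \ref{M5}, that $|\log\kappa^\pm_{I,J}|\le\delta/3$ whenever $|J|\ge m$. The values of $S_{|I|}f_1$ on the words and sequences beginning with $IJ$ then lie in an interval of length $\delta/3$. The claim follows from the telescoping identity
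\[
\log\frac{r_{JM}}{r_{IJM}}=S_{|I|}f_1(IJM)+\log\kappa^+_{I,JM}.
\]

(b) Put $\lambda\coloneqq\eps'/\eps$ and $\tau\coloneqq W\xi r_J$. By \ref{M4}, $(K_J)_{G\tau}\subseteq\varphi_J(K_{G\xi})$. By \eqref{eq:lip}, (a) and \eqref{eq:match}, $\varphi_I$ is $\lambda$-Lipschitz on this set. So \ref{C5} gives $N(\eps',K_{IJ})\le N(\eps,K_J)$. As $J$ is non-empty, the same words $M$ can follow $J$ and $IJ$, and (a) gives $r_{IJM}\ge e^{-\delta}(r_{IJ}/r_J)\,r_{JM}$ for all of them. Inserting this into \eqref{eq:defw} yields
\begin{equation}\label{eq:wscale}
w_{IJ}\ge\Bigl(e^{-\delta}\,\frac{r_{IJ}}{r_J}\Bigr)^sw_J.
\end{equation}
By \eqref{eq:match} the right-hand side is at least $e^{-4s\delta}\lambda^sw_J$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:copies}]
Put $\eta\coloneqq\delta/5$ and take cycles $P,Q$ from Lemma~\ref{L:cycles} with $m=m(\eta)$. For any word $UPV$ and any $j\ge0$,
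\[
\log\frac{r_{UPV}}{r_{UP^{j+1}V}}
=\Bigl(\log\frac{r_{P^{j+1}V}}{r_{UP^{j+1}V}}-\log\frac{r_{PV}}{r_{UPV}}\Bigr)+\log\frac{r_{PV}}{r_{P^{j+1}V}}.
\]
By Lemma~\ref{L:distortion}(a) for the pair $(U,P)$, the bracket is at most $\eta$ in absolute value. By the same lemma for the pair $(P^j,P)$ and $\omega=P^\infty$, the last term is within $\eta$ of $j\ell(P)$. So repeating the block $P$ another $j$ times lowers $\log r$ by $j\ell(P)$, with an error of at most $2\eta$ however large $j$ is. The same holds for $Q$. Hence the words $Y_{j,k}\coloneqq L*P^{j+1}*Q^{k+1}*J$ satisfy
\[
\Bigl|\log\frac{r_{Y_{0,0}}}{r_{Y_{j,k}}}-j\ell(P)-k\ell(Q)\Bigr|\le4\eta.
\]
By \ref{T5}, $\log(r_L/r_{Y_{0,0}})$ is bounded above independently of $L$. So there is $b$, independent of $L$, such that for $t\ge b$ the number $t-\log(r_L/r_{Y_{0,0}})$ is within $\eta$ of some $j\ell(P)+k\ell(Q)$ with $j,k\ge0$. The corresponding word $Y_{j,k}$ is as required.
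\end{proof}

\subsection{Minkowski measurability}
Let $X=\R^d$ and write $|F|$ for the Lebesgue measure of $F$. The function $\eM(\eps,F)\coloneqq\eps^{-d}|F_\eps|$ is treated separately in \cite[Section~4.3]{PR}, where \ref{C5} is replaced by a weaker condition. Our argument covers it once the window in \eqref{eq:match} is reflected.

\begin{thm}[Pokorn\'y and Rauch]
Let $K\subseteq\R^d$ be generated by an $s$-tree satisfying \ref{M1}--\ref{M7} with $G=1$. Then $\eps^{s-d}|K_\eps|$ has a positive and finite limit as $\eps\to0+$.
\end{thm}

\begin{proof}
The function $N=\eM$ clearly satisfies \ref{C2}--\ref{C4}. It satisfies \ref{C6} because $v\,\eS(2\eps,F)\le\eM(\eps,F)\le2^dv\,\eS(\eps,F)$, where $v$ is the volume of the unit ball. We never used \ref{C1}, and we used \ref{C5} only for Lemma~\ref{L:distortion}(b). To replace that statement, suppose that $|J|\ge m(\delta)$, $0<\eps\le W\xi r_J$ and
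\begin{equation}\label{eq:match2}
e^{-3\delta}\,\frac{r_{IJ}}{r_J}\le\frac{\eps'}{\eps}\le e^{-\delta}\,\frac{r_{IJ}}{r_J}.
\end{equation}
Then $\eps'\le W\xi r_{IJ}$, so \ref{M4} gives $(K_{IJ})_{\eps'}\subseteq\varphi_I(\varphi_J(K_\xi))$ and $(K_J)_\eps\subseteq\varphi_J(K_\xi)$. The lower bound in \eqref{eq:lip} now shows that $(K_{IJ})_{\eps'}\subseteq\varphi_I((K_J)_\eps)$, and the upper bound gives
\[
|(K_{IJ})_{\eps'}|\le\Bigl(e^\delta\,\frac{r_{IJ}}{r_J}\Bigr)^d|(K_J)_\eps|\le e^{4d\delta}\Bigl(\frac{\eps'}{\eps}\Bigr)^d|(K_J)_\eps|.
\]
Also $w_{IJ}\ge(\eps'/\eps)^sw_J$ by \eqref{eq:wscale}. Hence $u(IJ,\eps')\le e^{4d\delta}u(J,\eps)$.

In the proof of Theorem~\ref{T:main}, increase $b$ by $2\delta$ and apply Lemma~\ref{L:copies} with $t=t_n-2\delta$. This produces \eqref{eq:match2} in place of \eqref{eq:match}, so \eqref{eq:claim} holds with the factor $e^{-4d\delta}$. The rest of that proof is unchanged.
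\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
A.~Anderson and A.~Reznikov,
\emph{Minimal Riesz energy on balanced fractal sets},
J. Math. Anal. Appl. \textbf{529} (2024), Paper No.~127663.

\bibitem{Dalbo}
F.~Dal'Bo,
\emph{Topologie du feuilletage fortement stable},
Ann. Inst. Fourier (Grenoble) \textbf{50} (2000), 981--993.

\bibitem{EFP}
P.~Erd\H{o}s, W.~Feller and H.~Pollard,
\emph{A property of power series with positive coefficients},
Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.

\bibitem{Feller}
W.~Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed.,
Wiley, New York, 1971.

\bibitem{FK}
U.~Freiberg and S.~Kombrink,
\emph{Minkowski content and local Minkowski content for a class of self-conformal sets},
Geom. Dedicata \textbf{159} (2012), 307--325.

\bibitem{Gatzouras}
D.~Gatzouras,
\emph{Lacunarity of self-similar and stochastically self-similar sets},
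Trans. Amer. Math. Soc. \textbf{352} (2000), 1953--1983.

\bibitem{KK}
M.~Kesseb\"ohmer and S.~Kombrink,
\emph{Minkowski measurability of infinite conformal graph directed systems and application to Apollonian packings},
arXiv:1702.02854.

\bibitem{Kombrink}
S.~Kombrink,
\emph{Renewal theorems for a class of processes with dependent interarrival times and applications in geometry},
arXiv:1512.08351.

\bibitem{Lalley1988}
S.~P. Lalley,
\emph{The packing and covering functions of some self-similar fractals},
Indiana Univ. Math. J. \textbf{37} (1988), 699--710.

\bibitem{Lalley1989}
S.~P. Lalley,
\emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits},
Acta Math. \textbf{163} (1989), 1--55.

\bibitem{Livsic}
A.~N. Liv\v{s}ic,
\emph{Cohomology of dynamical systems},
Math. USSR-Izv. \textbf{6} (1972), 1278--1301.

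\bibitem{PR}
D.~Pokorn\'y and M.~Rauch,
\emph{On the asymptotics of counting functions for Ahlfors regular sets},
Comment. Math. Univ. Carolin. \textbf{63} (2022), 69--119.
Statement numbers refer to arXiv:1906.09600.

\end{thebibliography}

\end{document}
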